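# Linear MIMO Precoding Within a Constant Gap of the Optimum

Claude

*Autonomous unpublished manuscript*

### Abstract

We consider linear precoding of uncoded QAM symbols over a multiple-input multiple-output (MIMO) channel known at both ends. The precoder with the smallest error probability, or the largest minimum distance, is known only in low dimensions. We determine the power needed by the optimal precoder, up to an absolute constant factor, for every channel matrix, every rate $R$ and every target word error probability at most $1/4$. The answer is an explicit sum of about $\log R$ waterfilling terms. We then construct *S-Precoders*, which attain this power and are decoded in $O(R\log^3 R)$ operations. Near-linear decoding therefore costs a bounded number of decibels against the best linear precoder with maximum likelihood decoding, whatever the number of antennas. We also determine the optimal minimum distance up to an absolute constant, for both QAM and lattice inputs. Precoders that pair subchannels can fall short of the optimal squared distance by a factor proportional to the number of antennas. Our constants are large, and the results concern limits rather than practical designs.

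## I. Introduction

With channel state information at both ends, the singular value decomposition (SVD) turns a MIMO channel into parallel subchannels of unequal strength. A linear precoder spreads the information symbols over these subchannels. Ideally it would minimize the error probability for the given channel and still be easy to decode.

Mohammed, Viterbo, Hong and Chockalingam [1] approached this goal with X- and Y-Codes, which pair strong subchannels with weak ones. They left open the design of codebooks with variable rate allocation and low decoding complexity. Pairing also underlies the E-dmin precoder [3], which builds on the optimal two-stream 4-QAM precoder of [2], and the full-diversity precoder of Srinath and Rajan [4]. Designs for more streams, such as [5], are suboptimal; see the survey [6].

Less is known about the optimum itself. Bergman and Ottersten [7] proposed creating a dense lattice at the receiver. Kapetanović, Cheng, Mow and Rusek [8] proved that, for lattice inputs, the best received lattice is always perfect, which gives an enumeration algorithm in low dimensions. Payaró and Palomar [9] showed that maximizing the minimum distance is NP-hard when the set of difference vectors is arbitrary. Known optimality guarantees for efficient receivers concern other settings, such as coded transmission without transmitter channel knowledge [10], or an i.i.d. Gaussian channel without precoding [11]. We know of no earlier precoder whose distance from the optimum is bounded independently of the dimension.

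This paper gives such a precoder and identifies the optimum. Our contributions are:

1) *The optimal power*: We define an explicit function $\Phi$ of the singular values, the rate and the target error probability. Every linear precoder needs power at least $c\Phi$, with any bit loading and any decoder (Theorem 1).

2) *S-Precoders*: We construct linear precoders of power at most $C\Phi$ with near-linear-time decoding (Theorem 2). Under any fading law, their word error probability (WEP) is at most four times that of the optimal precoder using a constant factor less power (Corollary 1).

3) *The optimal minimum distance*: We determine it up to an absolute constant for QAM inputs (Theorem 3) and for the lattice problem of [7], [8] (Theorem 4).

Several tools are classical. The converse uses a change of channel in the manner of Haroutunian [12], the information density bound [13], and genie arguments from sparse recovery [14]. Placing parity checks at geometrically spaced amplitudes is related to Construction D [15], and majority decoding on expanders comes from [16], [17]. The new elements are the proof that the costs of different error scales add, and an allocation of checks that pays only this sum.

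Section II gives the model, Section III the converse and Section IV the construction. Section V treats minimum distance. Sections VI and VII contain comparisons and operation counts, and Section VIII concludes.

*Notations*: Logarithms are to base 2, and $\log^+y=\max(\log y,0)$. We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if also $b\lesssim a$. In Sections IV and VII and Appendix B, implied constants may depend on the alphabet size $M$ and on nothing else. The Euclidean and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

## II. System model and SVD precoding

Let $\mathbf H\neq\mathbf 0$ be an $n_r\times n_t$ complex channel with white Gaussian noise. After applying the SVD, separating real and imaginary parts and normalizing the noise, we have
$$\mathbf r=\boldsymbol\Lambda\mathbf x+\mathbf w,\qquad \boldsymbol\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_n),\qquad \mathbf w\sim\mathcal N(\mathbf 0,\mathbf I_n),\tag{1}$$
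where $n=2\,\mathrm{rank}\,\mathbf H$. Our results hold for any $n\ge1$ and any $\lambda_1\ge\dots\ge\lambda_n>0$.

Let $M$ be a power of two. An *$M$-ary linear precoder* of rate $R=K\log M$ is a matrix $\mathbf F\in\mathbb R^{n\times K}$, where $K\ge1$ may exceed $n$. The message $\mathbf u$ is uniform on $\{0,\dots,M-1\}^K$, and
$$\mathbf x=\mathbf F(\mathbf u-\mathbb E\mathbf u),\qquad P=\mathbb E\|\mathbf x\|^2=\frac{M^2-1}{12}\|\mathbf F\|_F^2 .$$
We write $\mathbf B=\boldsymbol\Lambda\mathbf F$, and $d_{\min}=\min_{\mathbf u\ne\mathbf u'}\|\mathbf B(\mathbf u-\mathbf u')\|$. The target WEP is $2^{-t}$ with $t\ge2$.

A PAM symbol is a linear function of its bits, and a nonzero mean only adds power. The *binary* linear precoders ($M=2$) therefore include all affine precoders with any assignment of rectangular QAM orders to the streams. In particular they include SVD precoding with bit loading and the precoders of [1]–[5]. We prove the converse for this largest class and give the construction for every $M$.

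## III. Limits of linear precoding

### A. The power function

For a nonnegative vector $\mathbf v$, let $\mathcal C(\mathbf v)=\frac12\sum_i\log(1+v_i)$. The waterfilling power for $x$ bits and the corresponding energy per bit are
$$W(x)=\min\Big\{\sum_ip_i:\ p_i\ge0,\ \mathcal C\big((\lambda_i^2p_i)_i\big)\ge x\Big\},\qquad E(x)=\frac{W(x)}x .$$
Since $W$ is convex and $W(0)=0$, the function $E$ is nondecreasing. Put
$$G_k=(\lambda_1\cdots\lambda_k)^{1/k},\qquad J=\lfloor\log R\rfloor,\qquad x_j=jR2^{-j}.$$
The sequence $x_j$ is nonincreasing for $j\ge1$. Define
$$\Phi=\Phi_0+\sum_{j=1}^{J}(R+2^jt)\,E(x_j),\qquad \Phi_0=\min_{1\le k\le n}\frac{(k+t)\,4^{R/k}}{G_k^2}.\tag{2}$$

The term $\Phi_0$ is a cost that any codebook must pay. The sum is the cost of linearity. A receiver whose estimate is wrong in a fraction $2^{-j}$ of the bits needs about $x_j$ further bits to locate the errors, and only about a fraction $2^{-j}$ of the power carries that information.

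We will use the following flat version of waterfilling.

*Lemma 1:* For every $x\ge1$ there are $k\le n$ and $\mu>0$ such that $k\mu\le16W(x)$ and $\frac12\sum_{i\le k}\log(\lambda_i^2\mu)\ge x$.

*Proof* – Given in Appendix A. ∎

We denote by $\mathbf p^{(x)}$ the allocation that gives power $\mu$ to these $k$ subchannels and none to the others.

### B. Performance analysis

**Theorem 1:** If a binary linear precoder of rate $R$ has WEP at most $2^{-t}$ under some decoder, then $P\gtrsim\Phi$. The bound $P\gtrsim\Phi_0$ holds for every codebook with $2^R$ words.

*Proof* – Given in Appendix A. ∎

## IV. S-Precoders

The letter S stands for stacking. Each subchannel carries a layered PAM signal, and a few subchannels also carry *checks* stacked above it. A check is the integer sum of a set of symbols. The receiver first makes symbol decisions and then uses the checks, in stages, to remove the remaining errors.

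### A. Design

Fix $M$, and set
$$\beta=512M,\qquad A=45\cdot256\cdot701\log\beta,\qquad q=\lceil\log A\rceil+1,\qquad \ell_0=2q .$$
A further constant $A'$, depending only on $M$, is chosen in Appendix B. Let $k$ minimize $(k+t)4^{R/k}/G_k^2$ over $k\le\min(n,R)$. This minimum is at most $4\Phi_0$, since any $k>R$ gives a value at least $(R+t)/G_R^2$.

*Step 1 (stages).* Let $\tau(\ell)=\ell+t2^\ell/k$, and let $\ell_{g+1}$ be the least integer $\ell$ with $\tau(\ell)\ge2\tau(\ell_g)$. Put $\tau_g=\tau(\ell_g)$ and $s_g=k2^{-\ell_g}$. Since $\tau(\ell+1)\le2\tau(\ell)\le\tau(2\ell)$,
$$\ell_g<\ell_{g+1}\le2\ell_g,\qquad 2\tau_g\le\tau_{g+1}\le4\tau_g,\qquad s_g\tau_g\ge t.\tag{3}$$
The *stages* are the indices $g\ge0$ with $s_g\ge1$; there may be none. Stage $g$ will reduce the number of errors from $s_g$ to $s_{g+1}$. Its parameters are
$$N_g=\min(K,2\ell_gk),\qquad \omega_g=N_g/s_g,\qquad D_g=256\,\ell_g,$$
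$$m_g=D_g\lceil700s_g\rceil,\qquad b_g^2=256\,\tau_g/\ell_g,\qquad X_g=45\,m_g\log\beta .$$
Here $m_g$ is the number of checks, $\omega_g$ bounds their mean size, and $b_g$ is their least amplitude. Note that $\omega_g$ increases with $g$, that $\omega_g\le4^{\ell_g}$, and that $X_g\le A\ell_gs_g$.

*Step 2 (budgets).* Put $a^2=128(k+t)/s_0$ and $\mu=A'a^24^{R/k}/G_k^2$. Subchannel $i$ has the received energy budget
$$e_i=\lambda_i^2\Big(\mu\,1\{i\le k\}+\sum_g\beta^2b_g^2\,\omega_g\,p_i^{(X_g)}\Big).\tag{4}$$

*Step 3 (checks).* A check placed in *slot* $\nu\in\mathbb Z$ of a subchannel has amplitude $a\beta^\nu$. For $e_i>0$, let $U_{i,g}$ be the largest $\nu$ with $a^2\beta^{2\nu}\omega_g\le e_i$. Process the stages from last to first, keeping a pointer in each such subchannel.

- At the start of stage $g$, a subchannel with no checks yet has pointer $U_{i,g}$. In every other subchannel the pointer is lowered by one.
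- Repeat $m_g$ times: choose a subchannel whose pointer $\nu$ satisfies $a\beta^\nu\ge b_g$, place a stage-$g$ check in slot $\nu$, and lower that pointer by one.

Within a subchannel, later stages thus lie above earlier ones. A stage-$g$ check is at least $1+g-g'$ slots above any lower check of stage $g'$. Let $\nu_i$ be the lowest occupied slot of subchannel $i$.

*Step 4 (data).* For $i\le k$, let $d_i$ be the largest $d\ge0$ such that $a^2M^{2d}\le\mu\lambda_i^2$ and, if subchannel $i$ has checks, $16M^d\le\beta^{\nu_i}$. Set $d_i=0$ if there is no such $d$, or if $i>k$. Lower the $d_i$ until their sum is $K$. Label the symbols $u_{i,l}$ with $0\le l<d_i$, and call $l$ the *level*.

*Step 5 (graphs).* Let $V_g$ be the set of symbols of level less than $2\ell_g$, so that $|V_g|\le N_g$. Divide the checks of stage $g$ into $D_g$ blocks of size $\lceil700s_g\rceil$. Each symbol of $V_g$ joins one check in each block, independently and uniformly. Write $\Gamma(c)$ for the set of symbols in check $c$, and $\Gamma_g(T)$ for the set of stage-$g$ checks that meet a set $T$ of symbols.

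### B. Encoding

Define the level amplitudes by $\alpha_l=2^{l/2}+(M-1)\sum_{l'<l}\alpha_{l'}$. Solving the recursion gives
$$(M-1)\sum_{l<d}\alpha_l=(M-1)\sum_{l<d}2^{l/2}M^{d-1-l}\le2M^d.\tag{5}$$
The S-Precoder is $\mathbf F=\boldsymbol\Lambda^{-1}\mathbf B$, where
$$(\mathbf B\mathbf u)_i=a\sum_{l<d_i}\alpha_lu_{i,l}+a\sum_{c\text{ in subchannel }i}\beta^{\nu(c)}\sum_{v\in\Gamma(c)}u_v\tag{6}$$
and $\nu(c)$ is the slot of $c$.

### C. Decoding

The receiver restores the mean, so that $\mathbf r=\mathbf B\mathbf u+\mathbf w$.

For each $i$ with $d_i\ge1$, it forms $r_i/a$. If the subchannel has checks, it reduces this value modulo $\beta^{\nu_i}$ into $[-\beta^{\nu_i}/4,\,3\beta^{\nu_i}/4)$. The nearest point of the form $\sum_l\alpha_l\hat u_{i,l}$ gives the initial estimate $\hat{\mathbf u}$.

The stages are then run in increasing order. Stage $g$ has one round for each value $\sigma\in\{s_g,s_g/2,\dots,s_{g+1}\}$ with $\sigma\ge1$. In a round, each stage-$g$ check $c$, lying in subchannel $i$, reports
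$$\mathrm{round}\Big(\frac{r_i-(\mathbf B\hat{\mathbf u})_i}{a\beta^{\nu(c)}}\Big)\bmod M.\tag{7}$$
Then, simultaneously for all $v\in V_g$, if more than half of the stage-$g$ checks of $v$ report the same residue, that residue is added to $\hat u_v$ modulo $M$.

### D. Error performance

**Theorem 2:** For every $\boldsymbol\Lambda$, $K$, $M$ and $t\ge2$, Steps 1–5 can be carried out. With probability at least $9/10$ over Step 5, all of the following hold:

(i) $P\le C_M\Phi$, where $C_M$ depends only on $M$.

(ii) For every message, the decoder errs with probability at most $2^{-t}$.

(iii) The decoder is correct whenever $\|\mathbf w\|^2\le t$.

*Proof* – Given in Appendix B. ∎

Taking $M=2$, Theorems 1 and 2 show that the least power of a linear precoder with WEP at most $2^{-t}$ is $\Phi$, up to absolute constants.

Let $P_e^*(P)$ be the infimum of the WEP over binary linear precoders of rate $R$ and power at most $P$, under maximum likelihood (ML) decoding.

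**Corollary 1:** There is an absolute constant $C$ with the following property. For every $\mathbf H$, $R$ and $P$ with $P_e^*(P/C)\le1/4$, some binary S-Precoder of power at most $P$ has WEP at most $P_e^*(P/C)$ under the decoder above. Consequently, under any fading law, the average WEP at power $P$ is at most $4\,\mathbb E_{\mathbf H}P_e^*(P/C)$.

*Proof* – Choose the largest $t$ with $C_2\Phi(t)\le P$. If $P_e^*(P/C)=2^{-t'}\le1/4$, then Theorem 1 and the continuity of $\Phi$ in $t$ give $\Phi(t')\lesssim P/C$. For large enough $C$ this implies $t\ge t'$, and Theorem 2 applies. On all other channels, $4P_e^*(P/C)>1$. ∎

Sending one PAM symbol on the strongest subchannel is a binary linear precoder with diversity order $n_tn_r$ in Rayleigh fading. Corollary 1 therefore gives full diversity, together with an average WEP curve within a bounded shift of the best possible one.

*Remark 1:* As in [1], one may apply the same real matrix to the in-phase and quadrature components. It suffices to design for the $n/2$ complex subchannels with parameters $R/2$ and $t+1$, when $K$ is even. This increases (2) by at most a constant factor. Indeed, doubling the spectrum replaces $E(x)$ by $E(x/2)$, and $k$ in $\Phi_0$ may be taken even at constant cost. For odd $k\ge3$, the quantity $4^{R/k}/G_k^2$ is a weighted geometric mean of its values at $k\pm1$, and its value at $2$ is at most its value at $1$. ∎

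## V. Optimal minimum distance

### A. QAM inputs

Define
$$\Psi=\min_{1\le k\le n}\frac{4^{R/k}}{G_k^2}+\sum_{j=1}^J2^jE(x_j).\tag{8}$$

**Theorem 3:** Every binary linear precoder of rate $R$ and power $P$ has $d_{\min}^2\lesssim P/\Psi$. For each $M$ there is $c_M>0$ such that some $M$-ary S-Precoder of power $P$ corrects every noise vector with $\|\mathbf w\|^2\le c_MP/\Psi$. In particular,
$$\max_{\mathbf F}\ d_{\min}^2\asymp P/\Psi ,$$
where the maximum is over binary linear precoders of rate $R$ and power $P$.

*Proof* – Take $t=\max(n,R,2)$, so that $t\Psi\le\Phi\le2t\Psi$. Scale a given precoder so that $d_{\min}^2=16t$. By the union bound, its WEP under ML decoding is at most $2^Re^{-2t}\le2^{-t}$. Theorem 1 gives $P\gtrsim t\Psi$, which is the first claim. The second follows by rescaling Theorem 2(i) and (iii). ∎

### B. Lattice inputs

In [7], [8] the input ranges over $\mathbb Z^n$, so that one square precoder serves all QAM orders. The problem is to find
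$$L=\inf\big\{\|\mathbf F\|_F^2:\ \mathbf F\in\mathbb R^{n\times n},\ \|\boldsymbol\Lambda\mathbf F\mathbf z\|\ge1\text{ for all }\mathbf z\in\mathbb Z^n\setminus\{\mathbf 0\}\big\}.$$

**Theorem 4:** For every $\boldsymbol\Lambda$,
$$L\asymp\frac1{G_n^2}+\sum_{j=1}^{\lfloor\log n\rfloor}2^jE(jn2^{-j}).\tag{9}$$
A Gaussian matrix with explicit row variances attains the upper bound with probability at least $3/4$.

*Proof* – Given in Appendix C. ∎

We do not claim an efficient decoder for this Gaussian precoder.

## VI. Comparison with other precoders

### A. Pairing versus stacking

Let all $\lambda_i=1$ and $R=rn\ge2$, with $r\ge1$. The minima over $k$ in (2) and (8) are attained at $k=n$. We have $E(x)\ge1$ for all $x$, and $E(x)\le3$ for $x\le n$. The indices with $x_j>n$ satisfy $2^j\lesssim r^2$ and $E(x_j)\lesssim2^r$, so their terms are absorbed by the first term. Hence
$$\Phi\asymp(n+t)4^r+R(\log R+t),\qquad \Psi\asymp4^r+R.\tag{10}$$
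At fixed $t$, once $4^r\ge r\log R$, we have $\Phi\asymp\Phi_0$. Linear precoding of uncoded bits is then within a constant of the best arbitrary codebook.

Now suppose a precoder splits the bits among disjoint groups of at most $g$ real subchannels, as those of [1], [3], [4] do with $g\le4$. By Theorem 3, a group with $n'$ subchannels and $R'$ bits needs power
$$\gtrsim d_{\min}^2\,\frac{n'}g\,\big(4^{R'/n'}-1\big).$$
Summing over groups and using convexity gives $P\gtrsim d_{\min}^2(n/g)4^r$. When $4^r\ge R$, this exceeds the optimum in (10) by a factor of order $n/g$, however the groups, rates and powers are chosen.

The dependence of $C_M$ on $M$ cannot be removed. Every column of $\mathbf B$ has norm at least $d_{\min}$, so here an $M$-ary precoder with $K=n$ needs $P\gtrsim M^2n\,d_{\min}^2$. For $n\ge M^2$, however, $\Psi\asymp n\log M$.

### B. The intermediate terms are needed

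The first term of (8) is a volume bound, and the last is essentially the bound given by single-bit errors. Both can be far from the truth.

Let $R=n$ be a large square, with $\lambda_i^2=n$ for $i\le\sqrt n$ and $\lambda_i=1$ otherwise. Both extreme terms are $O(1)$. With total power at most $n$, the strong subchannels carry at most $\sqrt n\log n$ bits. Therefore $E(x)\ge\ln2$ for $2\sqrt n\log n\le x\le n$. The index with $\sqrt n/16<2^j\le\sqrt n/8$ has $x_j$ in this range, so $\Psi\gtrsim\sqrt n$.

## VII. Complexity

As in [1], we leave out the SVD and the two unitary filters, which all SVD-based schemes share. We count real arithmetic operations, including rounding, and take $R\ge2$.

### A. Encoding complexity

There are $O(\log R)$ stages, each with $N_g\le R$ and $D_g=O(\log R)$, and there are $O(R)$ checks in all. Evaluating (6) takes $O(R\log^2R)$ operations. The design requires $O(\log R)$ waterfilling computations, followed by the placement of checks and the random choices of Step 5.

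### B. Decoding complexity

The layered constellation is lexicographically ordered, so the initial estimate is found from the top level down in $O(R)$ operations. There are $O(\log R)$ rounds, each needing one evaluation of (6) and one vote. The worst-case total is $O(R\log^3R)$, independently of $\mathbf H$, $n$ and $t$.

## VIII. Conclusion

We determined the optimal error performance and minimum distance of linear MIMO precoding up to absolute constant factors in power. S-Precoders attain both with near-linear-time decoding. At this level of precision, no tradeoff remains between rate, reliability and decoding complexity.

Three limitations should be stated. The constants in our proofs are far too large for engineering use. The design is randomized, and we give no efficient test of its success. For precoders restricted to one finite alphabet size $M$, the two bounds match only up to a factor depending on $M$.

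## Appendix A

### Proof of Theorem 1

*Proof of Lemma 1.* Let $\mu_0$ be the water level for rate $x$. Let $k_0$ be the number of active subchannels, with powers $p_i=\mu_0-\lambda_i^{-2}$, and put $\kappa=W(x)/\mu_0\le k_0$.

A subchannel with $\lambda_i^2\mu_0\ge2$ has $p_i\ge\mu_0/2$, so there are at most $2\kappa$ of these. Each other subchannel carries at most $\lambda_i^2p_i/(2\ln2)\le1.5p_i/\mu_0$ bits, for a total of at most $1.5\kappa$. Since $x\ge1$, it follows that $\kappa\ge1/2$.

Take $k=\min(k_0,\lfloor2\kappa\rfloor)$, so that $\kappa\le k\le2\kappa$. The first $k$ subchannels carry at least $x-1.5k$ bits. Setting $\mu=8\mu_0$ adds $1.5k$, and $k\mu\le16W(x)$. ∎

*Lemma 2:* Let a message, uniform on a set of size $2^h\ge2$, be mapped to $\mathbf X\in\mathbb R^n$ with $\mathbb EX_i^2\le v_i$. The codebook may be random, independent of the message and the noise, and known to the receiver. Suppose the message is decoded from $\mathbf X+\mathbf w$ with error probability at most $2^{-t}$, where $t\ge2$. Then, for an absolute constant $C_0$ and some $\rho\ge1$,
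$$\mathcal C(C_0\mathbf v/\rho)\ge h+t/\rho.\tag{11}$$
Moreover,
$$\mathcal C\big(C_0\mathbf v/(1+t/x)\big)\ge x\qquad\text{for all }0<x\le h.\tag{12}$$

*Proof* – For $t\ge2$, the binary divergence satisfies
$$d(\tfrac12\,\|\,2^{-t})=-\tfrac12\ln\big(4\cdot2^{-t}(1-2^{-t})\big)>t/16 .$$
Call a test channel *close* if its average divergence from the true channel is at most $t/16$ nats. By data processing, the given decoder succeeds with probability more than $1/2$ on any close channel.

The channel that outputs only $\mathbf w$ allows success probability at most $1/2$, and its divergence is at most $\frac12\sum v_i$. Hence $\sum v_i>t/8$.

Let $\rho$ be the least number $\ge1$ with $\sum_i\min(v_i,\rho)\ge t/8$, and put $\kappa=\sum_i\min(v_i/\rho,1)$. Then $t/\rho\le8\kappa$. Also $\kappa\ge1/4$: if $\rho=1$ this follows from $t\ge2$, and if $\rho>1$ then some $v_i$ exceeds $\rho$.

If $\rho=1$, use the true channel and let $S$ contain all coordinates. If $\rho>1$, let $S=\{i:v_i\ge\rho\}$, raise the noise variance on $S$ to $\rho$, and erase the signal outside $S$. The divergence is at most $\frac12\sum\min(v_i,\rho)=t/16$. In both cases we have a close channel that carries the signal on $S$, with noise $z_i\sim\mathcal N(0,\rho)$.

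Take the reference output law $\mathcal N(0,v_i+\rho)$ on $S$. The information density $\imath$ is at most $\mathcal C(\mathbf v/\rho)\ln2+Z$, where
$$Z=\sum_{i\in S}\frac{X_i^2/2+X_iz_i}{v_i+\rho},\qquad \mathbb E|Z|\le\frac\kappa2+\sqrt\kappa\le\frac52\kappa .$$
For every $\gamma$, any decoder succeeds with probability at most $\Pr(\imath>\gamma)+e^\gamma2^{-h}$ [13]. Since $\Pr(Z>10\kappa)\le1/4$, we obtain $h\le\mathcal C(\mathbf v/\rho)+2+10\kappa/\ln2$. Therefore
$$h+t/\rho\le\mathcal C(\mathbf v/\rho)+31\kappa .$$
For $y\ge0$ we have
$$\frac{1+C_0y}{1+y}\ge1+\frac{C_0-1}2\min(y,1)\ge\Big(\frac{C_0+1}2\Big)^{\min(y,1)}.$$
Choosing $C_0=2\cdot4^{31}$ proves (11).

Let $\rho'=1+t/x$. If $\rho\ge\rho'$, then (12) follows by monotonicity. Otherwise, concavity gives $\mathcal C(C_0\mathbf v/\rho')\ge(\rho/\rho')(h+t/\rho)\ge x$. ∎

We now prove the theorem. Let $v_i=\lambda_i^2\,\mathbb E\,[\mathbf x]_i^2$ be the received energy on subchannel $i$, so that $P=\sum v_i/\lambda_i^2$.

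*1) The whole codebook.* By (11) and Lemma 1, for some $k$ and some $\rho\ge1$,
$$C_0P\ge\rho\,W(R+t/\rho)\ge\frac{\rho k\,4^{t/(\rho k)}\,4^{R/k}}{16G_k^2}\ge\frac{(k+t)4^{R/k}}{16G_k^2}.$$
Thus $P\gtrsim\Phi_0$ for any codebook. From (12) with $x=R$ we also get
$$(R+t)E(R)\le C_0P.\tag{13}$$

*2) Sparse subcodes.* Now let the precoder be binary and linear, so that $v_i=\frac14\sum_lB_{il}^2$. Fix $1\le j\le J$, and take $\lfloor R2^{-j}\rfloor$ disjoint blocks of $2^j$ bits.

Draw $\mathbf u^0$ uniformly, and obtain $\mathbf u$ by flipping one uniformly chosen bit in each block. Then $\mathbf u$ is uniform. A receiver that is told $\mathbf u^0$ therefore finds the flipped positions with error probability at most $2^{-t}$.

The positions form a message of at least $x_j/2$ bits, with codeword $\mathbf X=\mathbf B(\mathbf u-\mathbf u^0)$. The signs of the flips are independent and symmetric, so $\mathbb EX_i^2\le4v_i2^{-j}$. Put $f_i=4C_0v_i$ and $\theta_j=2^j(1+t/x_j)$. Applying (12) with $x=x_j/2$ gives
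$$\mathcal C(\mathbf f/\theta_j)\ge x_j/2.\tag{14}$$

*3) Adding the scales.* Put
$$\delta_j=R+2^jt,\qquad T_j=\theta_jx_j=jR+2^jt,\qquad y_j=x_j/16,\qquad k_j=\lceil y_j\rceil .$$
Then $\delta_j\le T_j$, $\sum_{j'\le j}\delta_{j'}\le2T_j$ and $\theta_{j+1}\ge2\theta_j$. Say that $j$ has *type I* if the subchannels $i\ge k_j$ contribute at least $x_j/4$ to the left side of (14), and *type II* otherwise.

For type I we have $k_j\le n$, and $\ln(1+y)\le y$ gives $\sum_{i\ge k_j}f_i\ge T_j/3$. Dividing $y_j$ bits equally among the first $k_j$ subchannels shows that $E(y_j)\le3\lambda_{k_j}^{-2}$.

Fix $\xi>0$, and consider the type I indices with $\lambda_{k_j}^{-2}>\xi$. Applying the bounds above to the largest of them gives
$$\sum_{j\text{ of type I}:\ \lambda_{k_j}^{-2}>\xi}\delta_j\ \le\ 6\sum_{i:\ \lambda_i^{-2}>\xi}f_i .$$
Integrating over $\xi$,
$$\sum_{j\text{ of type I}}\delta_jE(y_j)\le18\sum_if_i/\lambda_i^2\lesssim P .$$

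For type II, fewer than $y_j$ subchannels contribute more than $x_j/4$. Since $\log(1+y)\le1+\log^+y$, this gives $\frac12\sum_i\log^+(f_i/\theta_j)\ge x_j/8$. Give each subchannel with $f_i\ge\theta_j$ the received energy $\sqrt{f_i/\theta_j}$. This allocation supports $y_j$ bits, so
$$\delta_jE(y_j)\le16\,\theta_jW(y_j)\le16\sum_{i:\ f_i\ge\theta_j}\frac{\sqrt{f_i\theta_j}}{\lambda_i^2}.$$
Since $\sum_{j:\theta_j\le f_i}\sqrt{\theta_j}\le4\sqrt{f_i}$, the type II terms also sum to $O(P)$.

We have shown that $\sum_j\delta_jE(y_j)\lesssim P$. Now $x_{j+7}\le y_j$ and $\delta_{j+7}\le128\delta_j$, so the terms of (2) with $j\ge8$ sum to $O(P)$. The terms with $j\le7$ are $O(P)$ by (13). ∎

## Appendix B

### Proof of Theorem 2

*1) The checks fit.* Call slot $\nu$ of subchannel $i$ *admissible* for stage $g$ if $a\beta^\nu\ge b_g$ and $\nu\le U_{i,g}$. By (4), subchannel $i$ has at least $\frac12\log^+(\lambda_i^2p_i^{(X_g)})/\log\beta$ admissible slots. By Lemma 1, there are at least $45m_g$ in total.

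We count those that lie above the pointers at the start of stage $g$. Suppose subchannel $i$ was first used by stage $\gamma>g$, and put $\Delta=\ell_\gamma-\ell_g\ge\gamma-g$. Since $\ell_\gamma/\ell_g\le1+\Delta\le2^\Delta$,
$$\omega_\gamma/\omega_g\le4^\Delta,\qquad 0\le U_{i,g}-U_{i,\gamma}\le1+\Delta,\qquad m_\gamma\le2(1+\Delta)2^{-\Delta}m_g .$$
The pointer is thus below $U_{i,g}$ by at most $1+2\Delta$ plus the number of checks already in the subchannel. Stage $\gamma$ is the first user of at most $m_\gamma$ subchannels. The number of lost slots is therefore at most
$$\sum_{\gamma>g}(2+2\Delta)m_\gamma\le4m_g\sum_{\Delta\ge1}(1+\Delta)^22^{-\Delta}=44m_g .$$
At least $m_g$ slots remain, so Step 3 succeeds.

*2) The data fit.* Let $i\le k$, and put $h_i=\frac12\log(\mu\lambda_i^2/a^2)$. Then $\sum_{i\le k}h_i=R+\frac k2\log A'$. If the subchannel has no checks, then $(d_i+1)\log M\ge h_i$ before the $d_i$ are lowered.

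Suppose instead that it has $c_i$ checks and was first used by stage $\gamma$. Then $\nu_i\ge U_{i,\gamma}-\gamma-c_i$. Since $\omega_\gamma\le4^{\ell_\gamma}$, we also have $(U_{i,\gamma}+1)\log\beta\ge h_i-\ell_\gamma$. As $1+\gamma\le\ell_\gamma$,
$$(d_i+1)\log M\ge h_i-(3\ell_\gamma+c_i)\log\beta .$$
Over all subchannels, the subtracted terms total at most
$$4\log\beta\sum_g\ell_gm_g\lesssim k\sum_\ell\ell^22^{-\ell}\lesssim k ,$$
with a constant that does not depend on $A'$. For large enough $A'$ we get $\sum d_i\log M\ge R$, so Step 4 succeeds.

*3) Power.* Consider row $i$ of $\mathbf B$. By (5), its data part has norm at most $2aM^{d_i}\le2\sqrt{e_i}$.

If the subchannel was first used by stage $\gamma$, its checks occupy distinct slots $\nu\le U_{i,\gamma}$, and each has mean size at most $\omega_\gamma$. By Minkowski's inequality, the check part has root mean square norm at most $2a\beta^{U_{i,\gamma}}\sqrt{\omega_\gamma}\le2\sqrt{e_i}$. Averaging over Step 5 and using (4) and Lemma 1,
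$$\mathbb EP\lesssim\sum_i\frac{e_i}{\lambda_i^2}\lesssim k\mu+\sum_gb_g^2\omega_gW(X_g)\lesssim\Phi_0+R\sum_g\tau_gE(A\ell_gs_g).$$

Put $E_\ell=E(A\ell k2^{-\ell})$, which is nonincreasing in $\ell\ge1$. We have $\tau_0\le\ell_0(1+t2^{\ell_0}/k)$. For $g\ge1$, (3) gives
$$\tau_g\le2(\tau_g-\tau_{g-1})\le2\sum_{\ell_{g-1}<\ell\le\ell_g}(1+t2^\ell/k).$$
Consequently,
$$R\sum_g\tau_gE_{\ell_g}\lesssim\sum_{\ell_0\le\ell\le\log k}\big(R+t2^\ell R/k\big)E_\ell .$$

Associate with $\ell$ the index $j=\ell+\lfloor\log(R/k)\rfloor-q$. This map is injective, and $\ell/2\le j\le J$. Moreover,
$$x_j\ge2^{q-1}\ell k2^{-\ell}\ge A\ell k2^{-\ell},\qquad 2^\ell R/k\le2^{q+1}2^j .$$
Each term is thus at most $2^{q+1}$ times the $j$-th term of (2), and $\mathbb EP\lesssim\Phi$. By Markov's inequality, (i) holds with probability at least $19/20$.

*4) Expansion.* With probability at least $19/20$, every stage satisfies
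$$|\Gamma_g(T)|\ge\tfrac{63}{64}D_g|T|\qquad\text{for all }T\subseteq V_g\text{ with }|T|\le2s_g.\tag{15}$$
To prove this, drop the index $g$, fix $T$ with $|T|=y$, and reveal its $Dy$ choices one at a time. Each choice repeats an earlier check with conditional probability at most $y/(700s)$. The probability of at least $Dy/64=4\ell y$ repeats is at most
$$\Big(\frac{64e\,y}{700s}\Big)^{4\ell y}\le\Big(\frac y{4s}\Big)^{4\ell y}.$$
There are at most $(e4^\ell s/y)^y$ sets of size $y$. For $y\le2s$, the product of these two bounds is at most $(2\cdot4^{-\ell})^y$. Summing over $y\ge1$ and $\ell\ge\ell_0\ge4$ gives less than $1/20$.

From now on, fix graphs that satisfy (15).

*5) The noise.* We impose the condition
$$\sum_{i\le k}w_i^2\le8(k+t).\tag{16}$$
For each round $(g,\sigma)$ and each $T\subseteq V_g$ with $|T|=\lfloor\sigma/2\rfloor+1$, we also impose
$$\sum_{i\text{ holding a check of }\Gamma_g(T)}w_i^2<512\,\sigma\tau_g.\tag{17}$$
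Here $\sigma/2<|T|\le\sigma$. By (3), $\sigma\tau_g\ge s_{g+1}\tau_{g+1}/4\ge t/4$. All these conditions therefore hold whenever $\|\mathbf w\|^2\le t$.

For Gaussian noise we use $\Pr(\chi_d^2\ge y)\le2^{d/2}e^{-y/4}$. Condition (16) fails with probability at most $2^{-t-1}$.

In (17) there are at most $256\ell_g\sigma$ terms. Since $N_g\le4^{\ell_g}s_g\le8^{\ell_g}\sigma$, there are at most $(2e8^{\ell_g})^\sigma\le2^{6\ell_g\sigma}$ sets $T$. As $\ell_g\le\tau_g$, the failure probability for one round is at most
$$2^{134\ell_g\sigma}e^{-128\sigma\tau_g}\le2^{-50\sigma\tau_g}\le2^{-t-2-\sigma}.$$
The values of $\sigma$ are at least 1, form a geometric sequence of ratio 2, and each occurs at most twice. Hence (17) fails for some round with probability at most $2^{-t-1}$.

To prove (ii) and (iii), it remains to show that (16) and (17) imply correct decoding of every message.

*6) The initial estimate.* Reduction modulo $\beta^{\nu_i}$ removes all checks from (6). Suppose $l<d_i$ and $|w_i|<a2^{l/2}/2$. By (5) and Step 4, the reduction causes no wraparound. Two constellation points that differ at some level $\ge l$ are at least $2^{l/2}$ apart, so $\hat u_{i,l}$ is correct.

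By (16), the number of errors at level $l$ is thus at most $32(k+t)/(a^22^l)=s_02^{-l}/4$. There are at most $s_0/2$ errors in all. The number of errors outside $V_g$ is at most
$$s_02^{-2\ell_g}/2\le s_{g+1}/2.\tag{18}$$

*7) One round.* Suppose round $(g,\sigma)$ starts with a set $S\subseteq V_g$ of wrong symbols in $V_g$, where $|S|\le\sigma$. We show that it leaves at most $\sigma/2$ of them.

Put $\mathbf z=\mathbf u-\hat{\mathbf u}$ and $z(c)=\sum_{v\in\Gamma(c)}z_v$. The argument of the rounding in (7) is the sum of:

- the value $z(c)$;
- a multiple of $\beta$ from higher slots, which vanishes modulo $M$;
- a data term of magnitude at most $1/8$, by (5) and Step 4;
- the interference $I_c$ from lower checks;
- the noise $w_i/(a\beta^{\nu(c)})$.

Call $c$ *crowded* if $|I_c|\ge1/8$, and *noisy* if $|w_i|\ge a\beta^{\nu(c)}/4$. A check that is neither reports $z(c)\bmod M$.

Lower checks belong to stages $g'\le g$, and $V_{g'}\subseteq V_g$. The values $|z(c')|$ over the checks of such a stage therefore sum to at most $MD_g\sigma$. By the spacing in Step 3,
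$$\sum_c|I_c|\le MD_g\sigma\sum_{g'\le g}2\beta^{-1-(g-g')}\le\frac{D_g\sigma}{128},$$
where $c$ ranges over stage $g$. At most $D_g\sigma/16$ checks are crowded.

Suppose more than $\sigma/2$ symbols of $V_g$ are wrong after the round. Choose a set $T$ of $\lfloor\sigma/2\rfloor+1$ of them. For each $v\in T$, at least half of its checks failed to report $z_v\bmod M$. This gives more than $D_g\sigma/4$ failing pairs $(v,c)$.

Apply (15) to $S\cup T$, which has size at most $2\sigma$. At most $2\cdot\frac1{64}D_g\cdot2\sigma=D_g\sigma/16$ of the failing pairs involve a check containing another symbol of $S\cup T$. In the remaining pairs the checks are distinct and satisfy $z(c)=z_v$, so each is crowded or noisy. Hence $\Gamma_g(T)$ contains more than $D_g\sigma/8$ noisy checks.

If subchannel $i$ holds $y\ge1$ of these, the highest has amplitude at least $b_g\beta^{y-1}$, and so $w_i^2\ge yb_g^2/16$. The left side of (17) is then at least $D_g\sigma b_g^2/128=512\sigma\tau_g$. This contradicts (17).

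*8) All rounds.* Suppose stage $g$ starts with at most $s_g$ errors. By part 7, it ends with at most $s_{g+1}/2$ errors in $V_g$. If rounds with $\sigma<1$ are omitted, no errors remain in $V_g$ at that point.

The symbols outside $V_g$ have not been changed, so (18) bounds their errors by $s_{g+1}/2$. Stage $g$ thus ends with at most $s_{g+1}$ errors. By induction, starting from part 6, the final number of errors is less than one. ∎

## Appendix C

### Proof of Theorem 4

Let $\Psi_\infty$ be the right side of (9), and put $x_j=jn2^{-j}$.

For a feasible $\mathbf F$, Minkowski's theorem and the arithmetic-geometric mean inequality give
$$1\le n|\det\boldsymbol\Lambda\mathbf F|^{2/n}\le G_n^2\|\mathbf F\|_F^2 .$$
Restricting the input to $\{0,1\}^n$ and applying Theorem 3 with $R=n$ bounds the sum in (9). Thus $L\gtrsim\Psi_\infty$.

For the upper bound, let $\mathbf q^{(j)}$ be the waterfilling allocation for $x_j$ bits. For a large absolute constant $A_1\ge128$, put
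$$p_i=\frac{A_1}{nG_n^2}+A_1\sum_{j=1}^{\lfloor\log n\rfloor}\frac{2^j}{x_j}q_i^{(j)},\qquad \mathbf F=\mathrm{diag}\big(\sqrt{p_i/n}\big)\,\mathbf Z ,$$
where $\mathbf Z$ is an $n\times n$ standard Gaussian matrix. Then $\mathbb E\|\mathbf F\|_F^2=A_1\Psi_\infty$, so $\|\mathbf F\|_F^2\le20A_1\Psi_\infty$ with probability at least $0.95$.

Put $e_i=\lambda_i^2p_i$. For $\|\mathbf z\|^2\ge s$ and any $y>0$, the Chernoff bound gives
$$\Pr(\|\mathbf B\mathbf z\|<1)\le e^{y/2}\prod_i(1+yse_i/n)^{-1/2}.\tag{19}$$
We take a union bound over the shells $s\le\|\mathbf z\|^2<2s$, where $s=n2^{-m}>1/2$ and $m\in\mathbb Z$.

*Shells with $m\ge12$.* The number of integer vectors in the shell is at most
$$2^{2ms}\Big(\sum_{z\in\mathbb Z}2^{-mz^2}\Big)^n\le2^{2ms}(1+4\cdot2^{-m})^n\le2^{8ms}.$$
Take $j=m-6$, so that $x_j\ge32ms$, and take $y=x_j/2$. Then $yse_i/n\ge\lambda_i^2q_i^{(j)}$, and (19) is at most $e^{x_j/4}2^{-x_j}\le2^{-16ms}$. These shells contribute at most $\sum_s2^{-96s}<0.01$.

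*Shells with $m<12$.* Comparing volumes, such a shell has at most $(Cs/n)^{n/2}$ integer vectors, for an absolute constant $C$. Put $f_i=A_1\lambda_i^2/(nG_n^2)\le e_i$, so that $\prod f_i=(A_1/n)^n$. With $y=n$, the bound (19) is at most
$$\Big(\frac{en}{A_1s}\Big)^{n/2}\min\big(1,\sqrt{sf_n}\big).$$
The shells with $sf_n\le400n^4$ therefore contribute at most $(eC/A_1)^{n/2}\,O(\log2n)$. This is less than $0.01$ for large $A_1$.

To treat the remaining shells, note that the distance from a column of $\mathbf Z$ to the span of the others is distributed as $|\mathcal N(0,1)|$. With probability at least $0.96$, all these distances exceed $1/(20n)$. Their inverse squares sum to $\|\mathbf Z^{-1}\|_F^2$, which is then at most $400n^3$. It follows that
$$\|\mathbf B\mathbf z\|^2\ge\frac{f_n\|\mathbf z\|^2}{400n^4}\ge1$$
on every remaining shell. The failure probabilities sum to less than $1/4$. ∎
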